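# The SIS patch model with slow susceptibles: the complete limiting profile and a sharp threshold for global attraction

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the SIS patch model of Allen, Bolker, Lou and Nevai, with asymmetric connectivity, as the susceptible dispersal rate $d_S$ tends to zero. Chen, Shi, Shuai and Wu found the limit of the endemic equilibrium when the infected dispersal rate $d_I$ is below a value $d^{**}$. We find the limit for every $d_I$, with sharp convergence rates, and show that each patch has a single threshold above which it retains susceptibles. For $d_I<d^{**}$ and small $d_S$, we prove that the endemic equilibrium is globally asymptotically stable. This range is sharp: on a five-patch path the equilibrium is unstable immediately above $d^{**}$, and periodic solutions occur.

## 1. Introduction

### The model

On the patches $\Omega=\{1,\dots,n\}$ consider

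$$S'=\varepsilon LS-gI,\qquad I'=dLI+gI,\qquad g_j=g_j(S_j,I_j)=\frac{\beta_jS_j}{S_j+I_j}-\gamma_j. \tag{1}$$

Here $\varepsilon=d_S>0$, $d=d_I>0$ and $\beta_j,\gamma_j\ge0$. Products and quotients of vectors are componentwise, $|x|=\sum|x_j|$, and $x\gg0$ means that all entries are positive.

The matrix $L$ is irreducible, with nonnegative off-diagonal entries and zero column sums. Let $\alpha\gg0$ satisfy $L\alpha=0$ and $|\alpha|=1$. By homogeneity we normalize the conserved population to $|S|+|I|=1$. Stability is always meant within this set.

Put $r=\beta-\gamma$. We assume that the sets $H^+=\{r_j>0\}$ of high-risk patches and $H^-=\{r_j<0\}$ of low-risk patches are nonempty. Let
$$A=dL+\operatorname{diag}r,$$
and let $\Lambda(\cdot)$ denote the spectral bound. As $d$ increases, $\Lambda(A)$ decreases strictly from $\max r_j$ to $\sum\alpha_jr_j$ [2, Lemma 2.5]. Thus $R_0>1$, that is $\Lambda(A)>0$, holds exactly for $d<d^*$, where $d^*\in(0,\infty]$.

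**We always assume $0<d<d^*$.** There is then a unique endemic equilibrium $(S^\varepsilon,I^\varepsilon)$. Some results also use the condition

$$\gamma_j>0\quad\text{and}\quad r_j\neq0\qquad\text{for all }j. \tag{N}$$

### Previous results

*The profile.* For symmetric $L$, Allen et al. [1] proved that $(S^\varepsilon,I^\varepsilon)\to(S^*,0)$ as $\varepsilon\to0$. They left open the distribution of $S^*$ on the high-risk patches.

The best answer known to us is the main theorem of Chen, Shi, Shuai and Wu [2, Theorem 3.9]. It allows asymmetric $L$, assumes all $r_j\ne0$, and uses explicit numbers $h_j(d)$, $j\in H^+$.

- If all $h_j>0$, which happens exactly when $d$ is below a value $d^{**}$, then $S^*$ vanishes on $H^+$ and is given by a formula.
- If some $h_j<0$ and none is zero, then $S^*$ is positive on some unspecified high-risk patch. Neither the support nor the values of $S^*$ are determined.

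Gao and Li [3] prove convergence to a disease-free equilibrium when the two classes have different connectivity matrices. (This description is based on their abstract.)

*The dynamics.* Global attraction of the endemic equilibrium is known in special cases, namely equal dispersal rates or proportional $\beta$ and $\gamma$ [4, 5]. For the reaction–diffusion analogue, Bai, Du, Li and Zhou [6] give conditions for local stability. Li, Song, Zhang and Zhou [7] construct periodic solutions of that analogue, and quote a global stability result for $\beta>2\gamma$.

For equal-weight paths on which every patch is high-risk, [7] also proves local stability for two or three patches and gives an unstable example with four. It establishes neither global attraction nor periodic solutions for the patch model.

### New results

Consider the obstacle problem

$$0\le u\le\alpha,\qquad Au\ge0,\qquad(\alpha-u)\,Au=0. \tag{O}$$

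For $B\subset\Omega$ with $A_{BB}$ invertible, let $z^B$ vanish off $B$ and solve $A_{BB}z^B_B=(r\alpha)_B$. Put $\mu^B=A(\alpha-z^B)=r\alpha-Az^B$. The numbers used in [2] are $h_j=\mu_j^{H^-}$.

**Theorem 1 (the complete profile).**

**(a)** Problem (O) has exactly one nonzero solution $u$, and $u\gg0$. With $z=\alpha-u$, as $\varepsilon\to0$,
$$S^\varepsilon\to S^*=\frac z{|z|},\qquad \frac{I^\varepsilon}{\varepsilon}\to v^*=\frac u{d|z|}.$$
The set $D=\{z_j>0\}$ contains $H^-$, and $C=\Omega\setminus D$ is nonempty.

**(b)** Put $B_0=H^-$ and $B_{k+1}=B_k\cup\{j:\mu_j^{B_k}<0\}$. This iteration is well defined. After at most $n-|H^-|$ linear solves it stops, with $B_k=D$ and $z^{B_k}=z$.

**(c)** Each patch has a threshold $\theta_j\in[0,d^*]$ such that
$$S_j^*>0\iff d>\theta_j.$$
For $j\in H^+$ we have $\theta_j\ge r_j/|L_{jj}|$, and at least one of these thresholds equals $d^*$. If all $r_j\ne0$, then $d^{**}=\min_{H^+}\theta_j$.

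**(d)** Assume (N). For $j\in H^+$, as $\varepsilon\to0$,
$$S_j^\varepsilon\asymp\begin{cases}\varepsilon,&d<\theta_j,\\ \sqrt\varepsilon,&d=\theta_j,\\ 1,&d>\theta_j.\end{cases}$$
The error $|S^\varepsilon-S^*|+|I^\varepsilon/\varepsilon-v^*|$ has exact order $\sqrt\varepsilon$ if $d$ is a threshold, and is $O(\varepsilon)$ otherwise.

This answers the question of [1] in full. The next theorem shows that, in the whole range where [2] computes the profile, the equilibrium describes the long-time behaviour of every solution.

**Theorem 2 (global attraction).** Assume (N) and $d<d^{**}$. There is $\varepsilon_0>0$ such that, for $0<\varepsilon<\varepsilon_0$, the endemic equilibrium is locally exponentially stable and attracts every solution with $I(0)\neq0$.

By Theorem 1(c), this covers every $d$ with $R_0>1$ when there is a single high-risk patch. Section 5 proves a version with two different connectivity matrices.

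Let $1_D$ be the indicator vector of $D$, and define
$$G=-\big(dL+\operatorname{diag}(r1_D)\big)^{-1},\qquad \mathcal B=L_{DD}-\operatorname{diag}(r_D)\,G_{DC}L_{CD}.$$
We show below that $G$ exists and that $\mathcal B$ has zero column sums. Let $\mathcal B_0$ be the restriction of $\mathcal B$ to vectors of sum zero. A matrix is *Hurwitz* if all its eigenvalues have negative real part. For $\mathcal B_0$ this holds vacuously when $|D|=1$.

**Theorem 3 (beyond $d^{**}$).** Assume (N).

**(a)** Suppose $d$ is not a threshold. For small $\varepsilon$, the endemic equilibrium is locally exponentially stable if $\mathcal B_0$ is Hurwitz. It is unstable if $\mathcal B_0$ has an eigenvalue with positive real part.

**(b)** If $n\le4$ and $d$ is not a threshold, then $\mathcal B_0$ is Hurwitz.

**(c)** Take the path $1-2-3-4-5$ with unit rates in both directions, all $\gamma_j=4$, and
$$r=\left(-3,\ \tfrac{19}{25},\ -\tfrac1{99},\ -\tfrac1{99},\ 3\right).$$
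Then $d^{**}=1$ and $d^*=\infty$. For each $d>1$ close enough to $1$ and all small $\varepsilon$, the endemic equilibrium is unstable and almost every solution fails to converge. Moreover, for every small $\varepsilon$ there is $d>1$ for which (1) has a nonconstant positive periodic solution.

Even when solutions oscillate, restricting the movement of susceptibles controls the infection on average.

**Theorem 4.** For every $\varepsilon>0$ and every solution,
$$\limsup_{T\to\infty}\frac1T\int_0^T|I(t)|\,dt\le|I^\varepsilon|.$$
The right side is $(|v^*|+o(1))\varepsilon$ as $\varepsilon\to0$.

Our proof gives no explicit $\varepsilon_0$, and we do not decide whether local stability implies global attraction for $d\ge d^{**}$.

## 2. Preliminaries

We use the following Perron–Frobenius facts [8] about a matrix $P$ with nonnegative off-diagonal entries.

**(P1)** If $\Lambda(P)<0$, then $-P^{-1}$ is nonnegative with positive diagonal. All its entries are positive if $P$ is irreducible.

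**(P2)** Let $P$ be irreducible. Then $\Lambda(P)$ is a simple eigenvalue with positive left and right eigenvectors, and all other eigenvalues have smaller real part. It decreases strictly if a diagonal entry is lowered, or if $P$ is replaced by a proper principal submatrix. For $0\ne x\ge0$, the inequality $Px\ge0$ implies $\Lambda(P)\ge0$, and $Px=0$ implies $\Lambda(P)=0$.

**(P3)** Let $P$ be irreducible and $y\ge0$. If $(Py)_j\le0$ whenever $y_j=0$, then $y\gg0$ or $y=0$. Indeed, $y_j=0$ and $P_{jk}>0$ force $y_k=0$.

We also need a finite form of the Donsker–Varadhan inequality [9].

**Lemma 1.** Suppose $w\gg0$ and $dLw+hw=0$ for some $h\in\mathbb R^n$. There is a probability vector $\pi\gg0$ such that
$$\sum_j\pi_j\Big(\frac{(dLv)_j}{v_j}+h_j\Big)\ge0\qquad\text{for all }v\gg0,$$
with equality only if $v$ is a multiple of $w$.

*Proof.* Let $\psi\gg0$ be a left null vector of $dL+\operatorname{diag}h$, scaled so that $\pi=\psi w$ has sum one. Put $\omega_{jk}=d\psi_jL_{jk}w_k$ for $j\ne k$. Then
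$$\sum_{k\ne j}\omega_{jk}=\sum_{k\ne j}\omega_{kj}=-\pi_j(dL_{jj}+h_j).$$
With $\rho=v/w$, the sum in the lemma therefore equals
$$\sum_{j\ne k}\omega_{jk}\Big(\frac{\rho_k}{\rho_j}-1-\log\frac{\rho_k}{\rho_j}\Big).$$
Every term is nonnegative. By irreducibility, equality forces $\rho$ to be constant. ∎

## 3. The profile: proofs of Theorems 1 and 4

We start from the reduction used in [1, 2]. Put $\eta=\varepsilon/d$. A state with $L(\varepsilon S+dI)=0$ has $\varepsilon S+dI$ proportional to $\alpha$. It can therefore be written as

$$S=\frac{\alpha-w}{1-|w|+\eta|w|},\qquad I=\frac{\eta w}{1-|w|+\eta|w|},\qquad 0\le w\le\alpha. \tag{2}$$

It is an equilibrium exactly when

$$Aw=\beta\,p(w)\,w,\qquad p_j(w)=\frac{\eta w_j}{\alpha_j-w_j+\eta w_j}. \tag{3}$$

The function $p_j$ increases strictly with $w_j$ and is nondecreasing in $\eta$.

The cooperative system (3) has the supersolution $\alpha$. A small multiple of the Perron vector of $A$ is a subsolution. Hence (3) has a solution $u^\eta\gg0$. Every nonzero solution is positive by (P3), so the following lemma also gives uniqueness.

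**Lemma 2.** If $0\le w\le\alpha$ and $Aw\ge\beta p(w)w$, then $w\le u^\eta$.

*Proof.* Suppose $t=\max_jw_j/u_j^\eta>1$, and put $y=tu^\eta-w\ge0$. At each zero $j$ of $y$,
$$(Ay)_j\le\beta_jw_j\big(p_j(u^\eta)-p_j(w)\big)\le0,$$
and the last inequality is strict if $\beta_j>0$. By (P3), $y=0$. This contradicts strictness on $H^+$. ∎

**Lemma 3.** Any nonzero solution $u$ of (O) is positive. Moreover $w\le u$ whenever $0\le w\le\alpha$ and $Aw\ge0$.

*Proof.* If $u_j=0$ then $(Au)_j=0$, so $u\gg0$ by (P3).

Suppose $t=\max_jw_j/u_j>1$, and put $y=tu-w$. At a zero $j$ of $y$ we have $u_j<w_j\le\alpha_j$. Hence $(Au)_j=0$ and $(Ay)_j\le0$. By (P3), $y=0$. Then $Au=0$, contradicting $\Lambda(A)>0$. ∎

### Proof of Theorem 1(a)

By Lemma 2, $u^\eta$ increases to some $u\gg0$ as $\eta\downarrow0$. By (3), $Au^\eta\ge0$ and
$$(\alpha-u^\eta)\,Au^\eta\le\eta\beta\alpha^2.$$
So $u$ solves (O). It is the only nonzero solution by Lemma 3.

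Put $\mu=Au=r\alpha-Az$. If $z_j=0$, then
$$0\le\mu_j=r_j\alpha_j-d(Lz)_j\le r_j\alpha_j. \tag{4}$$
Thus $H^-\subset D$, and in particular $z\ne0$. Since $\Lambda(A)>0$, we have $\mu\ne0$. By (O) and (4), $C\cap H^+$ is therefore nonempty. The limits now follow from (2). ∎

The matrix $A-\operatorname{diag}(\mu/u)$ annihilates $u$, so (P2) gives
$$\Lambda(A_{BB})<0\qquad\text{for every nonempty }B\subset Z:=\{\mu_j=0\}. \tag{5}$$
Note that $D\subset Z$.

### Proof of Theorem 1(b)

The iteration adapts Chandrasekaran's method for complementarity problems [10].

Suppose $B\subset D$. By (5), $z^B$ is defined. The vector $A(z-z^B)=\mu^B-\mu$ vanishes on $B$, and $z-z^B\ge0$ off $B$. Hence $z^B\le z$ by (P1). For $j\in C$ we have $z_j-z^B_j=0$, so $\mu_j^B\ge\mu_j\ge0$. By induction, every $B_k$ lies in $D$.

Next, $z^{B_0}\ge0$ by (P1). On $B_{k+1}$ we have
$$-A\big(z^{B_{k+1}}-z^{B_k}\big)=-\mu^{B_k}\ge0,$$
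so $z^{B_{k+1}}\ge z^{B_k}\ge0$.

When the iteration stops, $\mu^{B_k}\ge0$, so $\alpha-z^{B_k}$ is a nonzero solution of (O). Thus $z^{B_k}=z$ and $B_k=D$. The bound on the number of solves follows from $|D|\le n-1$. ∎

### Proof of Theorem 1(c)

Put $f=f(d)=u/\alpha$ and $q_{jk}=L_{jk}\alpha_k/\alpha_j$. Since $L\alpha=0$,
$$\frac{\mu_j}{\alpha_j}=d\sum_{k\ne j}q_{jk}(f_k-f_j)+r_jf_j.$$
Let $d'<d$ and $a=d/d'>1$. Convexity of $x\mapsto x^a$ gives
$$d'\sum_{k\ne j}q_{jk}(f_k^a-f_j^a)+r_jf_j^a\ \ge\ f_j^{a-1}\frac{\mu_j}{\alpha_j}\ \ge\ 0. \tag{6}$$
Lemma 3 at the rate $d'$, applied to $w=\alpha f^a$, yields
$$f(d')\ge f(d)^{d/d'}.$$
Consequently $C(d)\subset C(d')$.

Let $j\in C(d)\cap H^+$. Then $\mu_j(d')/\alpha_j$ is at least the left side of (6). If $f_k=1$ whenever $q_{jk}>0$, that side equals $r_j>0$. Otherwise it is positive by strict convexity. So $\mu_j(d')>0$.

The solution $u$ is continuous in $d$. Indeed, every limit point solves (O), and it is nonzero because $\max_jf_j=1$. Define
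$$\theta_j=\sup\big(\{0\}\cup\{d<d^*:j\in C(d)\}\big).$$
Then $z_j>0$ exactly when $d>\theta_j$. For $j\in H^+$, the preceding paragraph and continuity give
$$\mu_j>0\ \text{ if }d<\theta_j,\qquad z_j=\mu_j=0\ \text{ if }d=\theta_j. \tag{7}$$

If $j\in H^+$ and $d\le r_j/|L_{jj}|$, then $A_{jj}\ge0$. This forces $d<d^*$ by (P2), and $j\notin D$ by (5). Hence $\theta_j\ge r_j/|L_{jj}|$. Since $C\cap H^+$ is never empty, some high-risk threshold equals $d^*$.

Finally, suppose all $r_j\ne0$. By (b) and (7), all the numbers $h_j=\mu_j^{H^-}$, $j\in H^+$, are positive exactly when $d<\min_{H^+}\theta_j$. ∎

### Proof of Theorem 1(d)

Put $e=u-u^\eta\ge0$ and $\mu^\eta=Au^\eta\ge0$. Equation (3) reads
$$\mu_j^\eta\,\big(z_j+e_j+\eta u_j^\eta\big)=\beta_j\eta\,(u_j^\eta)^2. \tag{8}$$
On $D$ this gives $\mu_j^\eta=O(\eta)$. For $j\notin Z$ it gives
$$\frac{e_j}\eta\to\frac{\beta_j\alpha_j^2}{\mu_j}-\alpha_j,$$
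which is positive by (4), since $\gamma_j>0$. On $Z$ we have
$$e_Z=(-A_{ZZ})^{-1}\big(\mu_Z^\eta+A_{ZZ^c}e_{Z^c}\big). \tag{9}$$

By (7), $Z\setminus D=\{j\in H^+:\theta_j=d\}$. If this set is empty, (9) gives $|e|=O(\eta)$.

Otherwise, let $j\in Z\setminus D$. By (5), (9) and (P1), $e_j\ge c\mu_j^\eta$ for a constant $c>0$. Then (8) gives $\mu_j^\eta=O(\sqrt\eta)$. This holds for every such $j$, so (9) gives $|e|=O(\sqrt\eta)$. Using (8) again, $\mu_j^\eta\ge c'\sqrt\eta$, and so $e_j\asymp\sqrt\eta$.

Substitution in (2) proves all the claims. ∎

### Proof of Theorem 4

Let $(\bar S,\bar I)$ be a limit point of the time averages. Averaging the sum of the two equations gives $L(\varepsilon\bar S+d\bar I)=0$, so $(\bar S,\bar I)$ has the form (2).

The function $SI/(S+I)$ is concave. Averaging the $I$-equation and applying Jensen's inequality gives $Aw\ge\beta p(w)w$. By Lemma 2, $w\le u^\eta$. In (2), $|I|$ is an increasing function of $|w|$, so $|\bar I|\le|I^\varepsilon|$. ∎

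## 4. Local theory

In Sections 4 and 5 we assume (N) and let the susceptibles have their own connectivity matrix $M$, with the same properties as $L$:
$$S'=\varepsilon MS-gI,\qquad I'=dLI+gI. \tag{10}$$

A *regular limit state* consists of vectors $S^*\ge0$, $v^*\gg0$ and $g^*$ with the following properties. We have $|S^*|=1$, the set $C=\{S_j^*=0\}$ is nonempty, and, with $D=\Omega\setminus C$,
$$MS^*=g^*v^*=-dLv^*,\qquad g_j^*=r_j\ \ (j\in D),\qquad g_j^*<r_j\ \ (j\in C). \tag{11}$$
If $M=L$ and $d$ is not a threshold, Theorem 1 and (7) supply such a state, with $g^*=r-\mu/u$.

On $C$ we have $g_j^*=(MS^*)_j/v_j^*\ge0$. The inequality is strict exactly on the nonempty set
$$C_1=\{j\in C:M_{jk}>0\text{ for some }k\in D\}.$$
By (P1) and (P2), $G=-(dL+\operatorname{diag}(r1_D))^{-1}$ exists and has positive entries. Also
$$v^*=G(1_Cg^*v^*). \tag{12}$$

Put $\mathcal B=M_{DD}-\operatorname{diag}(r_D)G_{DC}M_{CD}$, and define $\mathcal B_0$ as before. Since $L$ has zero column sums, $(r1_D)^TG=-\mathbf 1^T$. Together with (11) and (12), this gives
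$$\mathbf 1^T\mathcal B=0,\qquad\mathcal BS_D^*=0. \tag{13}$$

Use the variables $x=S_D$, $s=S_C/\varepsilon$ and $v=I/\varepsilon$. Then (10) becomes
$$\begin{aligned}
x'&=\varepsilon\big(M_{DD}x+\varepsilon M_{DC}s-(gv)_D\big),\\
s'&=M_{CD}x+\varepsilon M_{CC}s-(gv)_C,\\
v'&=dLv+gv.
\end{aligned}$$
Here $g_j=g_j(x_j,\varepsilon v_j)$ on $D$, and $g_j=g_j(s_j,v_j)$ on $C$.

For $j\in C$ we have $-\gamma_j<g_j^*<r_j$, so a unique $s_j^*>0$ satisfies $g_j(s_j^*,v_j^*)=g_j^*$. Put $X^*=(S_D^*,s^*,v^*)$.

Eliminate one coordinate of $x$ using $|x|+\varepsilon|s|+\varepsilon|v|=1$. Call the remaining coordinates $\xi$, and put $Y=(s,v)$. The system takes the form
$$\xi'=\varepsilon P(\xi,Y,\varepsilon),\qquad Y'=Q(\xi,Y,\varepsilon).$$
The maps $P,Q$ are analytic near $(X^*,0)$ and vanish at that point. Their derivatives below are evaluated there.

**Lemma 4.** The matrix $Q_Y$ is Hurwitz, and $P_\xi-P_YQ_Y^{-1}Q_\xi$ represents $\mathcal B_0$.

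*Proof.* For $j\in C$, the linearization of $g_jv_j$ is $a_j\,\delta s_j+(g_j^*-b_j)\,\delta v_j$, where
$$a_j=\frac{\beta_j(v_j^*)^2}{(s_j^*+v_j^*)^2}>0,\qquad b_j=\frac{\beta_js_j^*v_j^*}{(s_j^*+v_j^*)^2}>0.$$
Suppose $(\sigma,y)$ is an eigenvector of $Q_Y$ whose eigenvalue has $\operatorname{Re}\lambda\ge0$. Then
$$\sigma_j=-\frac{(g_j^*-b_j)y_j}{\lambda+a_j},$$
so $y\ne0$. Substituting gives $dLy+g^*y=(\lambda+k)y$, where $k_j=0$ on $D$ and $k_j=(b_j\lambda+a_jg_j^*)/(\lambda+a_j)$ on $C$. On $C$,
$$\operatorname{Re}k_j=\frac{b_j|\lambda|^2+a_j(b_j+g_j^*)\operatorname{Re}\lambda+a_j^2g_j^*}{|\lambda+a_j|^2}\ge0,$$
with strict inequality on $C_1$.

Let $\hat y_j=|y_j|$. The triangle inequality gives
$$\big(dL+\operatorname{diag}(g^*-\operatorname{Re}k)\big)\hat y\ge0.$$
By (11) and (P2), this matrix has negative spectral bound, which is a contradiction.

The linearized equation $Q=0$ gives $\delta v=G_{\Omega C}M_{CD}\,\delta x$. Substituting this in $M_{DD}\delta x-(r\,\delta v)_D$ gives $\mathcal B\,\delta x$, where $\delta x$ has sum zero. ∎

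A family of equilibria $X_\varepsilon\to X^*$ exists in each of two situations.

- If $\mathcal B_0$ is invertible, it is given by the implicit function theorem.
- If $M=L$ and the state comes from Theorem 1, the endemic equilibria form such a family. Indeed, $v\to v^*$ and $g=-dLv/v\to g^*$, which forces $s\to s^*$.

**Lemma 5.** Let $X_\varepsilon\to X^*$ be equilibria. The eigenvalues of the Jacobian $\mathcal J_\varepsilon$ at $X_\varepsilon$ fall into two groups: those tending to the eigenvalues of $Q_Y$, and the numbers $\varepsilon(\lambda+o(1))$ with $\lambda$ an eigenvalue of $\mathcal B_0$.

If $\mathcal B_0$ is Hurwitz, there is an open neighbourhood $\mathcal U$ of $X^*$, independent of $\varepsilon$, that lies in the basin of $X_\varepsilon$ for all small $\varepsilon$.

*Proof.* The matrix $\mathcal J_\varepsilon$ tends to a block triangular matrix with diagonal blocks $0$ and $Q_Y$. By the Schur formula, locally uniformly in $\lambda$,
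$$\varepsilon^{1-|D|}\det(\varepsilon\lambda-\mathcal J_\varepsilon)\to\det(-Q_Y)\det(\lambda-\mathcal B_0).$$
This proves the first claim.

For the second, translate $X_\varepsilon$ to the origin and put $\zeta=Y+Q_Y^{-1}Q_\xi\xi$. Then
$$\xi'=\varepsilon(\mathcal B_0\xi+P_Y\zeta+R_1),\qquad\zeta'=Q_Y\zeta+R_2.$$
Choose inner products and $a>0$ such that $\langle\mathcal B_0\xi,\xi\rangle\le-a\|\xi\|^2$ and $\langle Q_Y\zeta,\zeta\rangle\le-a\|\zeta\|^2$. Choose $K\ge1$ with $\|P_Y\|\le aK/2$, and put $V=\max(\|\xi\|,K\|\zeta\|)$.

On a ball independent of $\varepsilon$, and for small $\varepsilon$, the remainders satisfy $\|R_i\|\le aV/(4K)$. Checking each term of the maximum shows that the upper right derivative of $V$ is at most $-\varepsilon aV/4$ on this ball. Since $X_\varepsilon\to X^*$, the claim follows. ∎

Lemma 5 proves **Theorem 3(a)**.

## 5. Global attraction

For $d<d^{**}$, Theorem 1 gives a regular limit state with $D=H^-$. So Theorem 2 is the case $M=L$ of the following result.

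**Theorem 2′.** Assume (N), and suppose (10) has a regular limit state with $D=H^-$. For all small $\varepsilon$, system (10) has a locally exponentially stable positive equilibrium that attracts every solution with $I(0)\ne0$.

The proof takes limits of invariant measures, in the spirit of Artstein and Vigodner [11]. The constants $c,K>0$ may change from line to line. They depend neither on $\varepsilon\le1$ nor on the solution.

### Step 0. Local stability

Since $r<0$ on $D$, the off-diagonal entries of $\mathcal B$ are at least those of $M_{DD}$. If $k\in D$ has an $M$-edge into $C$, all off-diagonal entries in column $k$ are positive. Every vertex of $D$ leads within $D$ to such a vertex, so $\mathcal B$ is irreducible.

By (13) and (P2), $\mathcal B_0$ is Hurwitz. Section 4 now gives stable equilibria $X_\varepsilon$ and a common neighbourhood $\mathcal U$ in their basins. It remains to show that every solution with $I(0)\neq 0$ enters $\mathcal U$.

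### Step 1. Lower bounds

We claim that, for small $\varepsilon$, every solution with $I(0)\ne0$ eventually satisfies
$$S_k\ge c\ \ (k\in D),\qquad s_j\ge c\ \ (j\in C),\qquad v_j\ge c|v|\ \ (j\in\Omega),\qquad |v|\ge c. \tag{14}$$

Since $g$ is bounded, $\big|\frac{d}{dt}|I|\big|\le K|I|$ and $I(t)\ge c\,e^{dL}I(t-1)$. The matrix $e^{dL}$ has positive entries, so $I_j\ge c|I|$ for $t\ge1$. Also,
$$S_j'\ge-KS_j+\gamma_jI_j+\varepsilon\sum_{k\ne j}M_{jk}S_k. \tag{15}$$
Hence $S_j\ge c|I|$ for $t\ge2$.

Let $k\in D$ and $t\ge1+1/\varepsilon$, and put $J=\int_{t-1/\varepsilon}^t|I|$. The inequality
$$S_k'\ge\varepsilon M_{kk}S_k+|r_k|I_k$$
gives $S_k(t)\ge cJ$. Variation of constants, together with $|I(t-1/\varepsilon)|\le KJ$, gives
$$S_k(t)\ge\big(e^MS(t-1/\varepsilon)\big)_k-KJ\ge c-KJ.$$
The two bounds imply $S_k\ge c$. By (15), we then eventually have $s_j\ge c$ on $C_1$.

It remains to bound $|v|$ from below. Take $\pi$ from Lemma 1 for $(w,h)=(v^*,g^*)$. If $|v|\le\delta$, then $g_j\ge r_j-K\delta$ on $D\cup C_1$. By (11), we can fix $\delta,a>0$ so that
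$$\sum_{j\in D\cup C_1}\pi_j(g_j-g_j^*)\ge2a\qquad\text{whenever }|v|\le\delta.$$

For $j\in C_0=C\setminus C_1$ we have $g_j^*=0$. Put $\kappa_j=\gamma_j/r_j$ and $W_j=\log\min(s_j,\kappa_j\delta)$. Note that $g_j$ has the sign of $s_j-\kappa_jv_j$. While $|v|\le\delta$, we have almost everywhere
$$g_j+\kappa_jW_j'\ge-K\varepsilon.$$
Indeed, where $s_j\ge\kappa_j\delta$, we have $g_j\ge0$ and $W_j'=0$ almost everywhere. Elsewhere, the left side is at least
$$g_j\,(1-\kappa_jv_j/s_j)+\varepsilon\kappa_jM_{jj}\ \ge\ \varepsilon\kappa_jM_{jj}.$$

Define
$$V=\sum_j\pi_j\log v_j+\sum_{j\in C_0}\pi_j\kappa_jW_j.$$
By Lemma 1, $V'\ge2a-K\varepsilon\ge a$ almost everywhere while $|v|\le\delta$. Moreover, $V\le\log|v|+K$ always, and $V\ge-K$ when $|v|=\delta$.

So $|v|$ cannot stay below $\delta$ forever, and on each later excursion below $\delta$ it satisfies $\log|v|\ge-2K$. Since $s_j\ge c|v|$, this proves (14).

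### Step 2. A limiting invariant measure

Suppose the theorem fails. Then there are $\varepsilon_i\to0$ and solutions with $I(0)\neq0$ that never enter $\mathcal U$. Their $\omega$-limit sets avoid $\mathcal U$ and satisfy (14). By the Krylov–Bogolyubov theorem, these sets carry invariant probability measures $\mathbb P_i$, with expectations $\mathbb E_i$.

Regard $\mathbb P_i$ as the law of $(S,s,v)$ on
$$\mathcal X=[0,1]^n\times[c,\infty]^C\times[c,\infty)^n.$$
For $k\in D$ put
$$\Gamma_k=(MS)_k+|r_k|v_k.$$
Since $S_k'\ge\varepsilon\Gamma_k$, invariance gives $\mathbb E_i\Gamma_k\le0$. By (14), $\mathbb E_i|v|\le K$.

A subsequence therefore converges weakly to a probability measure $\mathbb P$ with $\mathbb E|v|<\infty$. Define the random set
$$F=\{j\in C:s_j<\infty\}.$$
Under $\mathbb P_i$ we have $1-|S|=\varepsilon_i|v|$ and $S_j/s_j=\varepsilon_i$. Hence, $\mathbb P$-almost surely, $|S|=1$ and $S_j=0$ for $j\in F$. Also $S_k\ge c$ on $D$.

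For the rest of this section, $g$ denotes the following continuous function on $\mathcal X$:
$$g_j=r_j\ \ (j\in D),\qquad g_j=r_j-\frac{\beta_jv_j}{s_j+v_j}\ \ (j\in C).$$
Thus $g_j=r_j$ for $j\notin F$. We claim that

$$\mathbb E[\,dLv+gv\mid S,F\,]=0, \tag{16}$$

$$\mathbb E[\,(dLv)_j/v_j+g_j\mid S,F\,]=0, \tag{17}$$

$$\mathbb E[\,g_jv_j\mid S,F,s_j\,]=(MS)_j\quad\text{on }\{j\in F\}. \tag{18}$$

To prove these, put
$$\mathcal G=\sum_{j\in C}\big((MS)_j-g_jv_j\big)\partial_{s_j}+\sum_j(dLv+gv)_j\,\partial_{v_j}.$$
Let $\Phi(S,s,v)$ be smooth, vanish for large $|v|$, and be independent of each $s_j$ when that variable is large. Its derivative along the flow is $\mathcal G\Phi+O(\varepsilon_i)$, uniformly on the support of $\mathbb P_i$. The function $\mathcal G\Phi$ is bounded and continuous on $\mathcal X$. Invariance and weak convergence give $\mathbb E\,\mathcal G\Phi=0$.

Let $\chi$ be a smooth cutoff equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty]$. For $B\subset C$ and $R\ge1$ put
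$$\Theta_R=\chi(|v|/R)\prod_{j\in B}\chi(s_j/R)\prod_{j\in C\setminus B}\big(1-\chi(s_j/R)\big).$$
As $R\to\infty$, $\Theta_R\to1_{\{F=B\}}$ pointwise. Also
$$|\mathcal G\Theta_R|\le K\,\frac{1+|v|}{R}\,1_{\{|v|\le2R\}},$$
which is uniformly bounded and tends to zero pointwise.

Take $\Phi=\phi(S)\Psi\Theta_R$ with $\phi$ smooth. Here $\Psi$ is $v_j$, or $\log v_j$, or $h(s_j)$ with $h'\in C_c^\infty(\mathbb R)$. In each case $|\Psi|+|\mathcal G\Psi|\le K(1+|v|)$. Dominated convergence gives
$$\mathbb E\big[\phi(S)\,1_{\{F=B\}}\,\mathcal G\Psi\big]=0.$$
The three choices of $\Psi$ give (16), (17) and (18).

### Step 3. The fast variables are at equilibrium

Work under the conditional law given $(S,F)$, and denote its means by bars. For $j\in F$ put $c_j=(MS)_j$, which is nonnegative because $S_j=0$. Put $w_j=\mathbb E[v_j\mid s_j]$.

For fixed finite $s>0$, the function $v\mapsto g_j(s,v)$ is strictly convex, while $v\mapsto vg_j(s,v)$ is concave. By Jensen's inequality and (18), $c_j\le w_jg_j(s_j,w_j)$. Therefore
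$$\mathbb E[g_j\mid s_j]\ge g_j(s_j,w_j)\ge\frac{c_j}{w_j}.$$
Averaging, and applying Jensen's inequality once more, gives
$$\bar g_j\ge c_j/\bar v_j. \tag{19}$$
If $c_j>0$, equality in (19) forces $v_j=w_j=\bar v_j$ almost surely.

Define $\hat g_j=c_j/\bar v_j$ on $F$ and $\hat g_j=r_j$ off $F$. By (16) and (18),
$$dL\bar v+\hat g\bar v=0.$$
Take $\pi$ from Lemma 1 for $(\bar v,\hat g)$. By (17),
$$0=\overline{\sum_j\pi_j\big((dLv)_j/v_j+\hat g_j\big)}+\sum_j\pi_j(\bar g_j-\hat g_j).$$
The first term is nonnegative by Lemma 1, and the second by (19). Hence $v$ is almost surely a multiple of $\bar v$, and equality holds in (19) for every $j\in F$.

The set $F$ meets $C_1$. Otherwise $\hat g\ge g^*$, with strict inequality on $C_1$. This is impossible by (P2), because $dL+\operatorname{diag}\hat g$ and $dL+\operatorname{diag}g^*$ both have positive null vectors.

For $j\in F\cap C_1$ we have $c_j>0$, so $v_j=\bar v_j$. It follows that $v=\bar v$. Thus $v$ is a function of $(S,F)$, and (18) and (16) give, $\mathbb P$-almost surely,
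$$g_jv_j=(MS)_j\ \ (j\in F),\qquad v=G(1_Cgv). \tag{20}$$

### Step 4. The slow variables are at equilibrium

Put
$$m=\min_{k\in D}\frac{S_k}{S_k^*}>0,\qquad y=S-mS^*\ge0.$$
We first show that $v\ge mv^*$ almost surely. Let $\tau=\min_jv_j/v_j^*>0$. By (11), there is $\vartheta>1$ with $r_j\ge\vartheta g_j^*$ on $C$.

- For $j\in F$ we have $y_j=0$, so $g_jv_j=mg_j^*v_j^*+(My)_j\ge mg_j^*v_j^*$.
- For $j\in C\setminus F$ we have $g_jv_j=r_jv_j\ge\vartheta\tau g_j^*v_j^*$.

By (12) and (20), $\tau\ge\min(m,\vartheta\tau)$. Hence $\tau\ge m$. We can now write
$$v-mv^*=G\nu,\qquad\nu=1_C(gv-mg^*v^*)\ge0. \tag{21}$$
Here $\nu_j=(My)_j$ on $F$, and $\nu_j\ge m(r_j-g_j^*)v_j^*>0$ on $C\setminus F$. Also, by (11),
$$\Gamma_k=(My)_k+|r_k|(v_k-mv_k^*)\qquad(k\in D). \tag{22}$$

Define
$$\Gamma_\circ=\min\{\Gamma_k/S_k^*:\ k\in D,\ y_k=0\}.$$
Along solutions of (10), the Lipschitz function $m$ has right derivative at least $\varepsilon\Gamma_\circ$. Integrating over one time unit and using invariance gives $\mathbb E_i\Gamma_\circ\le0$.

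The function $\Gamma_\circ$ is bounded below. It is also lower semicontinuous, since the indices attaining $m$ near a point are among those attaining it at that point. Each $\Gamma_k$ is continuous and bounded below. Weak convergence therefore gives
$$\mathbb E\Gamma_\circ\le0,\qquad\mathbb E\Gamma_k\le0\quad(k\in D). \tag{23}$$

By (21) and (22), $\Gamma_\circ\ge0$ almost surely, so $\Gamma_\circ=0$ almost surely. Thus $v_k=mv_k^*$ for some $k$. All entries of $G$ are positive, so $\nu=0$. Consequently $F=C$, $v=mv^*$, and both $y$ and $My$ vanish on $C$.

Now (22) and (23) give $M\,\mathbb Ey\le0$. The vector $\mathbb Ey\ge0$ vanishes on $C$, so $\mathbb Ey=0$ by (P3). Hence $S=mS^*$ almost surely, and $|S|=1$ gives $m=1$. Then $v=v^*$, and (20) gives $s=s^*$.

So $\mathbb P$ is the point mass at $(S^*,s^*,v^*)$. This contradicts $\mathbb P_i(\mathcal U)=0$, because $\mathcal U$ defines an open neighbourhood of that point in $\mathcal X$. Theorems 2′ and 2 are proved. ∎

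## 6. Sharpness: proof of Theorem 3(b) and (c)

Here $M=L$. We first compute the characteristic polynomial when $C$ is a single patch. Put $\ell^T=L_{CD}$. Then $\mathcal B=L_{DD}+q\ell^T$ for some vector $q$, and (13) forces $q=-L_{DD}z_D/(\ell^Tz_D)$.

Since $\det(\lambda-\mathcal B)=\lambda\det(\lambda-\mathcal B_0)$, the rank-one determinant formula gives
$$\det(\lambda-\mathcal B_0)=\frac{\ell^T\operatorname{adj}(\lambda-L_{DD})\,z_D}{\ell^Tz_D}. \tag{24}$$

### Proof of (b)

If $|D|=1$, there is nothing to prove.

If $|D|=2$, label the patches so that $D=\{1,2\}$ and $1\in H^-$. Then
$$\mathcal B_{12}=L_{12}+|r_1|\sum_{j\in C}G_{1j}L_{j2}>0.$$
By (13), $\mathcal B_{22}=-\mathcal B_{12}$ and $\mathcal B_{11}=-\mathcal B_{12}z_2/z_1$. The only eigenvalue of $\mathcal B_0$ is $\operatorname{tr}\mathcal B<0$.

If $|D|=3$, then $|C|=1$. With $T=-L_{DD}$,
$$\operatorname{adj}(\lambda+T)=\lambda^2\,\mathrm{Id}+\lambda\big((\operatorname{tr}T)\,\mathrm{Id}-T\big)+(\det T)\,T^{-1}.$$
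By (P1) and (P2), each of the three coefficient matrices is nonnegative with positive diagonal. So (24) is a quadratic with positive coefficients, and its roots have negative real part. ∎

### Proof of (c)

*The thresholds.* We have $\alpha_j=1/5$ and $\sum r_j>0$, so $d^*=\infty$. At $d=1$, direct substitution shows that the solution of (O) is given by
$$5u=\left(\tfrac14,\ 1,\ \tfrac{99}{100},\ \tfrac{99}{100},\ 1\right),\qquad 5Au=\left(0,0,0,0,\tfrac{299}{100}\right).$$
Thus $500z=(75,0,1,1,0)$. Since $z_2=\mu_2=0$, (7) gives $\theta_2=1$. By Theorem 1(c), $\theta_5=\infty$ and $d^{**}=1$. For all $d>1$ we have $D=\{1,2,3,4\}$ and $C=\{5\}$.

*Instability.* For $d>1$, the vector $\ell$ is the fourth unit vector, and the last row of $\operatorname{adj}(\lambda-L_{DD})$ is
$$\big(1,\ \ \lambda+1,\ \ \lambda^2+3\lambda+1,\ \ \lambda^3+5\lambda^2+6\lambda+1\big).$$
By (24), the eigenvalues of $\mathcal B_0$ are the roots of
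$$z_4\lambda^3+(z_3+5z_4)\lambda^2+(z_2+3z_3+6z_4)\lambda+|z|.$$
All coefficients are positive. Put
$$\Delta(d)=(z_3+5z_4)(z_2+3z_3+6z_4)-z_4|z|.$$
The Routh–Hurwitz criterion gives three cases.

- If $\Delta>0$, all roots have negative real part.
- If $\Delta=0$, there is one negative root and a nonzero imaginary pair.
- If $\Delta<0$, there is one negative root and a nonreal pair with positive real part.

At $d=1$,
$$500^2\,\Delta(1)=6\cdot9-77=-23<0.$$
By continuity, $\Delta<0$ for $d>1$ close to $1$. Part (a) then gives instability for all small $\varepsilon$.

The initial data converging to the unstable equilibrium lie in countably many preimages of its local centre-stable manifold, so they form a null set. The only other equilibrium is $(\alpha,0)$. No solution with $I(0)\ne0$ converges to it, since then $g\to r$ and $I$ would grow exponentially. So almost every solution fails to converge.

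*Periodic solutions.* On $D$ we have $(L_{DD}+d^{-1}\operatorname{diag}r_D)(5dz_D)=r_D$. Hence $5dz\to y$ as $d\to\infty$, where $y_5=0$ and
$$y_j-y_{j+1}=-(r_1+\dots+r_j)\in[2,3]\qquad(1\le j\le4).$$
So $y_4\ge2$ and $|y|\le30$. It follows that
$$\lim_{d\to\infty}(5d)^2\Delta(d)\ge30y_4^2-30y_4>0.$$

The rational function $\Delta$ therefore changes sign at some $d_0>1$. Choose a small compact interval around $d_0$ on which $\mathcal B_0$ has one negative eigenvalue and a nonreal pair, whose real part has opposite signs at the two endpoints.

By the implicit function theorem, the scaled equilibrium is analytic in $(\varepsilon,d)$ for $\varepsilon$ near $0$ and $d$ in this interval. The eigenvalue asymptotics of Lemma 5 are then uniform in $d$.

Fix a small $\varepsilon>0$. The Jacobian has a simple nonreal pair $\lambda(d),\overline{\lambda(d)}$, analytic in $d$, and all its other eigenvalues have negative real part. Moreover, $\operatorname{Re}\lambda(d)$ changes sign at an isolated zero.

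The Hopf theorem without transversality [12] now applies, and in this case the argument is short. On the two-dimensional centre manifold, the radial return map satisfies
$$\Pi(\rho,d)/\rho\to\exp\big(2\pi\operatorname{Re}\lambda/|\operatorname{Im}\lambda|\big)\qquad\text{as }\rho\to0.$$
So for each small $\rho>0$, the function $\Pi(\rho,d)-\rho$ changes sign in $d$. A zero gives a nonconstant periodic orbit close to the positive equilibrium. ∎

## References

1. L. J. S. Allen, B. M. Bolker, Y. Lou, A. L. Nevai, Asymptotic profiles of the steady states for an SIS epidemic patch model, *SIAM J. Appl. Math.* 67 (2007), 1283–1309.
2. S. Chen, J. Shi, Z. Shuai, Y. Wu, Asymptotic profiles of the steady states for an SIS epidemic patch model with asymmetric connectivity matrix, *J. Math. Biol.* 80 (2020). Numbering follows arXiv:1911.02219.
3. D. Gao, X. Li, Asymptotic profiles and disease prevalence at the steady state for an SIS patch model, *Stud. Appl. Math.* (2026).
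4. H. Li, R. Peng, Dynamics and asymptotic profiles of endemic equilibrium for SIS epidemic patch models, *J. Math. Biol.* 79 (2019), 1279–1317.
5. T. Yeo, Stochastic and deterministic SIS patch model, arXiv:2007.07583.
6. X. Bai, W. Du, F. Li, M. Zhou, Stability analysis of an SIS epidemic model in heterogeneous environment, *CSIAM Trans. Life Sci.* 1 (2025), 280–298.
7. F. Li, P. Song, K. Zhang, M. Zhou, Time-periodic solutions of an SIS epidemic model, arXiv:2610.29062.
8. A. Berman, R. J. Plemmons, *Nonnegative Matrices in the Mathematical Sciences*, SIAM, 1994.
9. M. D. Donsker, S. R. S. Varadhan, On a variational formula for the principal eigenvalue for operators with maximum principle, *Proc. Natl. Acad. Sci. USA* 72 (1975), 780–783.
10. R. Chandrasekaran, A special case of the complementary pivot problem, *Opsearch* 7 (1970), 263–268.
11. Z. Artstein, A. Vigodner, Singularly perturbed ordinary differential equations with dynamic limits, *Proc. Roy. Soc. Edinburgh Sect. A* 126 (1996), 541–569.
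12. J. C. Alexander, J. A. Yorke, Global bifurcations of periodic orbits, *Amer. J. Math.* 100 (1978), 263–292.
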